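\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,textwidth=158mm,textheight=237mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
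\newcommand{\cT}{\mathcal T}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Cofinitely connected spaces]{The Existence Problem for Cofinitely Connected Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 1994 Gruenhage used axioms beyond ZFC to construct infinite spaces
whose nondegenerate connected subsets are exactly the cofinite sets. We
show that additional axioms are unavoidable. First, if $\fr<\fs$, then
every infinite connected topological space has a nondegenerate connected
subset with infinite complement. Hence the existence of Gruenhage's
spaces is independent of ZFC, even if no separation axiom is required.
Second, adapting a matrix construction of Xie and Yang, we obtain a
completely regular example from any hereditarily finally dense set of
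cardinality $\cc$, and a countable Hausdorff example from any countable
one. In particular, a countable Hausdorff example exists if
$\fd\leq\fr$. Third, we prove that these combinatorial hypotheses are
also necessary whenever there is a simple $P$-point, and that the
countable one is necessary whenever $\cc\leq\aleph_2$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

No separation axiom is assumed in this paper unless it is stated. A set
is \emph{nondegenerate} if it has at least two points. We call an
infinite space \emph{cofinitely connected} if its nondegenerate
connected subsets are exactly its cofinite subsets. Thus deleting
finitely many points never disconnects such a space, while deleting
infinitely many leaves only one-point components.

How much can be removed from a connected space without destroying all of
its nondegenerate connected subsets? Erd\H{o}s~\cite{Erdos} proved in
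1944 that every nondegenerate connected separable metric space has a
nondegenerate connected subset with infinite complement.
Rudin~\cite{Rudin} showed under the Continuum Hypothesis (CH) that
``infinite'' cannot be replaced by ``uncountable'', even in the plane.

Without metrizability the conclusion of Erd\H{o}s's theorem can fail
altogether. Gruenhage~\cite{Gruenhage} constructed a perfectly normal
cofinitely connected space under CH. He also obtained completely regular
examples and countable Hausdorff examples under weaker hypotheses, for
instance Martin's Axiom. Lipham~\cite[Section~2]{Lipham} discusses the
regular examples, under the same hypotheses, in connection with
indecomposable compactifications. These results leave open whether any
additional axiom is needed.

\begin{problem}[Existence in ZFC; see~{\cite{Gruenhage}}]\label{prob:zfc}
Is there, in ZFC, a cofinitely connected space? Is there one which is
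\begin{enumerate}[label=\textup{(\alph*)}]
\item countable and Hausdorff;
\item completely regular;
\item perfectly normal?
\end{enumerate}
\end{problem}

A negative answer leads to a second question.

\begin{problem}[The hypothesis required]\label{prob:exact}
Which combinatorial principle is equivalent to the existence of a
cofinitely connected space?
\end{problem}

We treat these problems by an obstruction, a construction, and a
converse to the construction. The obstruction says that the existence of
a cofinitely connected space implies $\fs\leq\fr$, where $\fs$ is the
splitting number and $\fr$ is the reaping number. This inequality fails
in a model of Blass and Shelah~\cite{BS}. In that model the conclusion
of Erd\H{o}s's theorem holds for all infinite connected spaces, so every
part of Problem~\ref{prob:zfc} has a negative answer.

The construction starts from a hereditarily finally dense set, or HFD,
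in a Cantor cube. An HFD of cardinality $\cc$ yields a completely
regular example, and a countable HFD yields a countable Hausdorff
example. Conversely, if there is a simple $P$-point, then every
cofinitely connected space yields an HFD of the same cardinality. This
answers Problem~\ref{prob:exact} when there is a simple $P$-point, and
also when $\cc\leq\aleph_2$. We do not know whether the same equivalence
is a theorem of ZFC.

The construction is modelled on the work of Xie and Yang~\cite{XY}, who
built connected precompact groups whose nonzero characters have
countable kernels, extending an example of Leiderman, Morris, and
Tkachenko~\cite{LMT}. From \cite[Lemma~2.6 and the proof of
Theorem~4.4]{XY} we take the following scheme. The coordinate functions
are the rows of a matrix, and each row is prescribed on a countable set
of its own. Each requirement on a countable subproduct receives a
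witness column. All other entries are independent, and connectedness is
tested on countable subproducts. In our setting countable zero sets
replace countable kernels, and independence of sign patterns replaces
algebraic independence. The obstruction shows that this second kind of
independence cannot be had in ZFC. The notion of an HFD is due to Hajnal
and Juh\'asz~\cite{HJ}.

Section~\ref{sec:prelim} contains the topological and combinatorial
preliminaries. Section~\ref{sec:obstruction} uses iterated
quasi-components to prove Theorem~\ref{thm:obstruction}, which answers
Problem~\ref{prob:zfc}. Section~\ref{sec:examples} begins with the
matrix lemma and derives the two examples from it in
Theorems~\ref{thm:tychonoff} and~\ref{thm:countable}.
Section~\ref{sec:converse} proves the converse,
Theorem~\ref{thm:converse}, and gives the answers to
Problem~\ref{prob:exact} in Corollaries~\ref{cor:simple}
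and~\ref{cor:aleph2}.

\section{Topological and combinatorial preliminaries}\label{sec:prelim}

We write $\omega=\{0,1,\ldots\}$ and $\cc=2^{\aleph_0}$. A space is
\emph{hereditarily disconnected} if it has no nondegenerate connected
subset. It is \emph{totally separated} if its clopen sets separate
points; this implies hereditary disconnectedness. A space is
\emph{Urysohn} if distinct points have neighbourhoods with disjoint
closures.

\begin{lemma}\label{lem:basic}
Let $X$ be an infinite connected space in which every nondegenerate
connected subset is cofinite. Then:
\begin{enumerate}
\item $X$ is cofinitely connected;
\item $X$ is $T_1$, and every nonempty open subset of $X$ is infinite;
\item $X$ has a countably infinite subset with empty interior.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Y\subseteq X$ be connected and cofinite, and let $y\in Y$. If
$Y\setminus\{y\}$ were the union of two nonempty separated sets $U,V$,
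then $U\cup\{y\}$ and $V\cup\{y\}$ would be connected
\cite[\S46, II]{Kuratowski}. They would be cofinite sets with only one
common point, which is impossible. Now use induction on the number of
deleted points.

(ii) Two-point subspaces are disconnected, so $X$ is $T_1$. A nonempty
finite open set would therefore be a nontrivial clopen set.

(iii) Take pairwise disjoint countably infinite sets $N_k\subseteq X$,
$k\in\omega$. We may assume that each has an interior point $x_k$. If an
open set $O\subseteq\{x_k:k\in\omega\}$ contained some $x_k$, then
$O\cap\Int N_k=\{x_k\}$ would be open, contrary to~(ii).
\end{proof}

For $J\subseteq I$, let $\pi_J:\R^I\to\R^J$ be the projection. The next
lemma is the version for $\R^I$ of \cite[Lemma~2.6]{XY}.

\begin{lemma}\label{lem:faces}
Let $Y$ be a dense disconnected subspace of $\R^I$. There are a
countable set $J\subseteq I$ and disjoint nonempty open sets
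$U_0,U_1\subseteq\R^J$ with $\pi_J(Y)\subseteq U_0\cup U_1$.
\end{lemma}

\begin{proof}
Choose open sets $O_0,O_1\subseteq\R^I$ whose traces partition $Y$
nontrivially. They are disjoint because $Y$ is dense. In each $O_k$ take
a maximal disjoint family of basic open sets. These families are
countable, since $\R^I$ has the countable chain condition. Their unions
therefore have the form $\pi_J^{-1}(G_k)$ for one countable $J$ and
disjoint open sets $G_k\subseteq\R^J$. By maximality, the open set
$\pi_J(O_k)$ lies in $\cl G_k$. Put $U_k=\Int\cl G_k$.
\end{proof}

We write $A\subseteq^*B$ if $A\setminus B$ is finite. A set $S$
\emph{splits} $A$ if $A\cap S$ and $A\setminus S$ are both infinite. We
use four cardinals, all between $\aleph_1$ and $\cc$; see~\cite{Blass}.
\begin{itemize}
\item $\fs$ is the least size of a family such that every infinite
subset of $\omega$ is split by one of its members.
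\item $\fr$ is the least size of a family of infinite subsets of
$\omega$ such that no single set splits all of them.
\item $\fd$ is the least size of a family in $\omega^\omega$ such that
every function is eventually dominated by one of its members.
\item $\fu$ is the least size of a base of a nonprincipal ultrafilter on
$\omega$.
\end{itemize}
One has $\fs\leq\fd$, $\fr\leq\fu$, and $\operatorname{cf}\fd>\aleph_0$.

A nonprincipal ultrafilter $\cP$ on a countable set is a
\emph{$P$-point} if for any sets $A_n\in\cP$, $n\in\omega$, there is
$B\in\cP$ with $B\subseteq^*A_n$ for all $n$. For a regular uncountable
cardinal $\kappa$, it is a \emph{simple $P_\kappa$-point} if it contains
a $\subseteq^*$-decreasing sequence $(B_\xi)_{\xi<\kappa}$ such that
each $A\in\cP$ satisfies $B_\xi\subseteq^*A$ for some $\xi$. A
\emph{simple $P$-point} is a simple $P_\kappa$-point for some $\kappa$.
Every simple $P$-point is a $P$-point, and every $P$-point with a base
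of size $\aleph_1$ is a simple $P_{\omega_1}$-point.

\begin{theorem}\label{thm:known}
The following assertions hold.
\begin{enumerate}
\item \textup{(Aubrey~\cite{Aubrey})} $\fr\geq\min\{\fd,\fu\}$.
\item \textup{(Ketonen~\cite{Ketonen})} A nonprincipal ultrafilter on
$\omega$ with a base of size less than $\fd$ is a $P$-point.
\item \textup{(Blass--Shelah~\cite{BS})} If ZFC is consistent, then so
is ZFC together with $\fu=\aleph_1$ and $\fs=\aleph_2$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) combine as follows.

\begin{corollary}\label{cor:ppoint}
If $\fr<\fd$, there is a $P$-point with a base of size $\fr$.
\end{corollary}

Let $\kappa$ be a regular uncountable cardinal. A set
$E\subseteq2^\kappa$ is \emph{dense beyond} $\alpha<\kappa$ if every
function from a finite subset of $\kappa\setminus\alpha$ into $2$ is
extended by a member of $E$. Each such function is then extended by
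infinitely many members of $E$. We call $E$ \emph{finally dense} if it
is dense beyond some $\alpha<\kappa$. An \emph{HFD} is an infinite set
$X\subseteq2^\kappa$, for some regular uncountable $\kappa$, all of
whose infinite subsets are finally dense. For $\kappa=\omega_1$ and
uncountable $X$ this is the notion of~\cite{HJ}, where such sets are
constructed under CH. We allow countable sets and larger $\kappa$.

An infinite subset of an HFD is an HFD. We also need the following two
observations.

\begin{lemma}\label{lem:image}
Let $Y$ be infinite, and suppose that $e:Y\to2^\kappa$ maps each
infinite set to a finally dense set. Then $e(Y)$ is an HFD of
cardinality $|Y|$.
\end{lemma}

\begin{proof}
A singleton is not finally dense, so the fibres of $e$ are finite. Every
infinite subset of $e(Y)$ is the image of an infinite set.
\end{proof}

\begin{lemma}\label{lem:colours}
Let $X\subseteq2^\kappa$ be an HFD with $|X|\leq\cc$. Then
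$\kappa\leq\cc$. Moreover, there are maps $h_\xi:X\to\omega$,
$\xi<\kappa$, such that the sets
\[
 \gen t=\{x\in X:h_\xi(x)=t(\xi)\text{ for all }\xi\in\dom t\},
\]
where $t$ maps a finite subset of $\kappa$ into $\omega$, satisfy:
\begin{enumerate}
\item every $\gen t$ is infinite;
\item for every infinite $E\subseteq X$ there is $\alpha(E)<\kappa$ such
that $E\cap\gen t$ is infinite whenever
$\dom t\subseteq\kappa\setminus\alpha(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $\cc$ countably infinite subsets of $X$. If
$\kappa>\cc$, they would all be dense beyond a single $\alpha$. But the
coordinate $\alpha$ is constant on one of them. Thus $\kappa\leq\cc$.

Let $X$ be dense beyond $\gamma$. Define $h_\xi(x)$ to be the least $n$
with $x(\gamma+\omega\cdot\xi+n)=1$, or $0$ if there is no such $n$.
Membership in $\gen t$ can be ensured by prescribing finitely many
coordinates $\gamma+\omega\cdot\xi+n$ with $\xi\in\dom t$. Each of these
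coordinates is at least $\max\{\gamma,\xi\}$, which gives both
assertions.
\end{proof}

\section{An obstruction from small ultrafilters}\label{sec:obstruction}

The first lemma uses the classical transfinite iteration of
quasi-components. It gives one countable family that disconnects many
subspaces of a hereditarily disconnected space.

\begin{lemma}[A countable family of separations]\label{lem:family}
Let $M$ be hereditarily disconnected and let $N\subseteq M$ be
countable. There is a countable family $\cC$ of subsets of $M$ with the
following property. If $H\subseteq M$ is nondegenerate and every
nonempty clopen subset of $H$ meets $N$, then $C\cap H$ is a nonempty
proper clopen subset of $H$ for some $C\in\cC$.
\end{lemma}

\begin{proof}
For $x\in M$ put $Q_0(x)=M$. Let $Q_{\xi+1}(x)$ be the intersection of
all clopen subsets of the subspace $Q_\xi(x)$ that contain $x$, and take
intersections at limit ordinals. This decreasing sequence stabilizes.
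Its final value is connected and contains $x$, so it is $\{x\}$.

For distinct $x,y\in N$ there is consequently a largest ordinal
$\xi(x,y)$ with $y\in Q_{\xi(x,y)}(x)$. Choose a clopen subset $C_{x,y}$
of $Q_{\xi(x,y)}(x)$ that contains $x$ and omits $y$. Let $\cC$ consist
of these sets.

Given $H$, choose $x\in H\cap N$. Since $H$ is nondegenerate, there is a
largest ordinal $\rho$ with $H\subseteq Q_\rho(x)$. Some clopen subset
$D$ of $Q_\rho(x)$ contains $x$ but does not contain $H$. The set
$H\setminus D$ is nonempty and clopen in $H$, so it contains a point
$y\in N$. Then $y\in Q_\rho(x)\setminus Q_{\rho+1}(x)$, that is,
$\xi(x,y)=\rho$. Hence $C_{x,y}\cap H$ is clopen in $H$, contains $x$,
and omits $y$.
\end{proof}

In the next two statements, $X$ is a cofinitely connected space and
$N\subseteq X$ is a countably infinite set with empty interior, as in
Lemma~\ref{lem:basic}. Closures are taken in $X$.

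\begin{lemma}[Clopen sets meet a given infinite set]\label{lem:key}
For every infinite $E\subseteq X$ there is a countable family $\cC(E)$
of subsets of $X$ with the following property. Suppose that
$B\subseteq N$ is infinite, that $B\cap E$ is finite, and that no member
of $\cC(E)$ splits $B$. Then every nonempty clopen subset of
$X\setminus B$ contains infinitely many points of $E$.
\end{lemma}

\begin{proof}
The subspace $M=X\setminus E$ is hereditarily disconnected. Let $\cC(E)$
be the family given by Lemma~\ref{lem:family} for $M$ and $N\cap M$. Fix
$B$ as in the statement.

We first note that every nonempty open subset $V$ of $X\setminus B$ is
infinite. Write $V=O\setminus B$ with $O$ open in $X$. If $V$ were
finite, then $O\setminus V$ would be an open subset of $N$, hence empty.
Thus $O=V$ would be finite, contrary to Lemma~\ref{lem:basic}(ii).

Now let $V$ be nonempty and clopen in $X\setminus B$, and suppose that
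$V\cap E$ is finite. Put $W=X\setminus(B\cup V)$. This set contains all
but finitely many points of $E$. Since $X\setminus B$ is dense in $X$,
\begin{equation}\label{eq:sides}
 X=\cl V\cup\cl W,\qquad V\cap\cl W=\varnothing,\qquad
 \cl V\subseteq V\cup B.
\end{equation}
Define
\[
 F=E\cap(V\cup B),\qquad H=(\cl V)\setminus F.
\]
Then $F$ is finite and $H$ is an infinite subset of $M$. As $F$ is
closed, $V\setminus F$ is dense in $H$.

We claim that every nonempty clopen subset $P$ of $H$ contains
infinitely many points of $B$. Otherwise the set
\[
 Y=X\setminus\bigl(F\cup(P\cap B)\bigr)
\]
is cofinite, and hence connected. Put $P'=P\cap Y$. By~\eqref{eq:sides}
we have $P'=P\cap V$, and this set is nonempty by density. The set $P$
is closed in $H$, and $H$ is closed in $X\setminus F$. Thus $P'$ is
closed in $Y$. On the other hand, \eqref{eq:sides} gives
\[
 Y\setminus P'\subseteq\cl W\cup(H\setminus P).
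\]
The set $P'$ misses $\cl W$ because it lies in $V$. It misses
$\cl(H\setminus P)$ because $P$ is open in $H$. Therefore $P'$ is also
open in $Y$. Finally, $P'\neq Y$, since $P'$ misses the infinite set
$W$. This contradicts the connectedness of $Y$ and proves the claim.

In particular, every nonempty clopen subset of $H$ meets $N\cap M$. By
Lemma~\ref{lem:family}, there is $C\in\cC(E)$ such that $H\cap C$ and
$H\setminus C$ are nonempty and clopen in $H$. By the claim, both
contain infinitely many points of $B$. Hence $C$ splits $B$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:ppoint}
Let $\cP$ be a $P$-point on $N$. For every infinite $E\subseteq X$ there
is $B(E)\in\cP$ with the following property. If $B\subseteq N$ is
infinite and $B\subseteq^*B(E)$, then every nonempty clopen subset of
$X\setminus B$ contains infinitely many points of $E$.
\end{proposition}

\begin{proof}
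Of two disjoint infinite subsets of $E$, at least one, say $E'$,
satisfies $N\setminus E'\in\cP$. Choose $B(E)\in\cP$ disjoint from $E'$
so that for each $C\in\cC(E')$ either $B(E)\subseteq^*C$ or
$B(E)\subseteq^*N\setminus C$. Apply Lemma~\ref{lem:key} to $E'$.
\end{proof}

\begin{theorem}[Consistent nonexistence]\label{thm:obstruction}
If there is a cofinitely connected space, then $\fs\leq\fr$.
Equivalently, if $\fr<\fs$, then every infinite connected topological
space has a nondegenerate connected subset with infinite complement.
\end{theorem}

\begin{proof}
The two formulations are equivalent by Lemma~\ref{lem:basic}(i). Suppose
that $X$ is cofinitely connected and that $\fr<\fs$. We construct a
splitting family of size at most $\fr$.

\medskip\noindent\textbf{Step 1. Choice of the separations.}

Fix a countably infinite set $N\subseteq X$ with empty interior. Since
$\fr<\fs\leq\fd$, Corollary~\ref{cor:ppoint} gives a $P$-point $\cP$ on
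$N$ with a base $\mathcal B$ of size $\fr$. For $B\in\mathcal B$, the
set $X\setminus B$ is dense in the infinite $T_1$ space $X$, so it is
infinite. It is not cofinite, so it is disconnected. Choose a partition
\[
 X\setminus B=V_B^0\cup V_B^1
\]
into two nonempty relatively clopen sets.

\medskip\noindent\textbf{Step 2. The splitting family.}

Let $E\subseteq N$ be infinite. Take $B(E)$ from
Proposition~\ref{prop:ppoint}, and choose $B\in\mathcal B$ with
$B\subseteq B(E)$. Both $V_B^0$ and $V_B^1$ contain infinitely many
points of $E$. Thus every infinite subset of $N$ is split by a member of
$\{V_B^0\cap N:B\in\mathcal B\}$. This gives $\fs\leq\fr$, a
contradiction.
\end{proof}

\begin{corollary}\label{cor:independence}
If ZFC is consistent, then the existence of a cofinitely connected space
is independent of ZFC. The same holds for countable Hausdorff spaces,
for completely regular spaces, and for perfectly normal spaces with this
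property.
\end{corollary}

\begin{proof}
Examples of all these kinds exist under CH~\cite{Gruenhage}. In the
model of Theorem~\ref{thm:known}(iii) we have $\fr\leq\fu<\fs$, so there
are none.
\end{proof}

Thus the answer to each part of Problem~\ref{prob:zfc} is negative.

\section{A completely regular example and a countable example}
\label{sec:examples}

Fix an HFD $X\subseteq2^\kappa$ with $|X|\leq\cc$, and take $h_\xi$,
$\gen t$, and $\alpha(E)$ from Lemma~\ref{lem:colours}. We use $X$ only
as a set and put new topologies on it.

Call $E\subseteq X$ \emph{thin} if $h_0(E)$ has asymptotic density zero
in $\omega$. Finite unions of thin sets are thin, and every infinite set
has a countably infinite thin subset. Let $\cT$ be the set of all
triples
\[
 \tau=(E_\tau,p_\tau,q_\tau),
\]
where $E_\tau$ is countably infinite and thin, and $p_\tau,q_\tau$ are
distinct points of $X\setminus E_\tau$. Then $|\cT|=\cc$. A
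\emph{pattern} is a function from a finite subset of $\cT$ into
$\{-1,1\}$. A \emph{request} is a function from a countable, possibly
empty, subset of $\kappa\times\cT$ into $\R\setminus\{0\}$.

We define a matrix with rows indexed by $\cT$ and columns indexed by
$X$. Each row has a prescribed countable zero set, and each column
carries a request. A rank assigned to each row prevents conflicts
between the two.

\begin{lemma}[The matrix of coordinates]\label{lem:matrix}
Let a request $v_x$ be given for every $x\in X$. There are a rank
function $\theta:\cT\to\kappa$ and functions $f_\tau:X\to\R$,
$\tau\in\cT$, such that:
\begin{enumerate}
\item $f_\tau^{-1}(0)=E_\tau$, $f_\tau(p_\tau)=-1$, and
$f_\tau(q_\tau)=1$;
\item $f_\tau(x)=v_x(\theta(\tau),\tau)$ whenever the right-hand side is
defined;
\item if $s$ is a pattern and $\tau\in\dom s$ has least rank in
$\dom s$, then infinitely many $x\in E_\tau$ satisfy
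$f_\nu(x)\in\{0,s(\nu)\}$ for all $\nu\in\dom s$;
\item if all the requests are empty, then all values of the $f_\tau$ lie
in $\{-1,0,1\}$, and for every pattern $s$ infinitely many $x\in X$
satisfy $f_\nu(x)=s(\nu)$ for all $\nu\in\dom s$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an independent family of $\cc$ subsets of $\omega$
\cite[Lemma~7.7]{Jech}. Hence we can fix functions
$\sigma_\tau:\omega\to\{-1,1\}$, $\tau\in\cT$, such that for each
pattern $s$ some $n$ satisfies $\sigma_\nu(n)=s(\nu)$ for all
$\nu\in\dom s$.

For $\tau\in\cT$, choose $\theta(\tau)<\kappa$ greater than
$\alpha(E_\tau)$ and such that
\begin{equation}\label{eq:rank}
 \dom v_x\subseteq\theta(\tau)\times\cT
 \qquad\text{for all }x\in E_\tau\cup\{p_\tau,q_\tau\}.
\end{equation}
Only countably many ordinals have to be exceeded, so this is possible.
Define $f_\tau$ on $E_\tau\cup\{p_\tau,q_\tau\}$ as required by~(i). At
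every other point put
\begin{equation}\label{eq:entries}
 f_\tau(x)=
 \begin{cases}
 v_x(\theta(\tau),\tau),&\text{if this is defined},\\
 \sigma_\tau(h_{\theta(\tau)}(x)),&\text{otherwise}.
 \end{cases}
\end{equation}
These values are nonzero, so (i) holds. If $v_x(\theta(\tau),\tau)$ is
defined, then $x\notin E_\tau\cup\{p_\tau,q_\tau\}$ by~\eqref{eq:rank}.
This proves~(ii).

Let $s$ be a pattern with domain $J$. By the choice of the $\sigma_\nu$,
there is $t:\theta(J)\to\omega$ with
\[
 \sigma_\nu\bigl(t(\theta(\nu))\bigr)=s(\nu)\qquad(\nu\in J).
\]
Let $F=\{p_\nu,q_\nu:\nu\in J\}$.

For (iii), let $\tau\in J$ have least rank. Then
$\dom t\subseteq\kappa\setminus\alpha(E_\tau)$, so
$(E_\tau\cap\gen t)\setminus F$ is infinite. Let $x$ belong to this set
and let $\nu\in J$. Since $\theta(\nu)\geq\theta(\tau)$,
condition~\eqref{eq:rank} shows that $v_x(\theta(\nu),\nu)$ is
undefined. Thus $f_\nu(x)=0$ if $x\in E_\nu$, and $f_\nu(x)=s(\nu)$
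otherwise.

The first assertion of (iv) is clear. For the second, the set
$E=\bigcup_{\nu\in J}E_\nu$ is thin, so there is
$n\in\omega\setminus h_0(E)$. All ranks are positive, so we may extend
$t$ to $t'$ by putting $t'(0)=n$. The set $\gen{t'}\setminus F$ is
infinite and misses $E$. By~\eqref{eq:entries}, all its points are as
required.
\end{proof}

\begin{theorem}[Completely regular example]\label{thm:tychonoff}
If there is an HFD of cardinality $\cc$, then $\R^{\cc}$ has a dense
cofinitely connected subspace of cardinality $\cc$ in which the
complement of every infinite set is totally separated.
\end{theorem}

\begin{proof}
Let $|X|=\cc$. The witness columns reduce any separation of a cofinite
set to a function of finitely many signs. The zero set of a row of least
rank then contains a point in the closure of both sides.

\medskip\noindent\textbf{Step 1. Witness columns and the embedding.}

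Since $\kappa\leq\cc$, there are $\cc$ requests. Choose the $v_x$ so
that each request occurs infinitely often, and apply
Lemma~\ref{lem:matrix}. The map $f=(f_\tau)_{\tau\in\cT}$ is injective
by part~(i) of the lemma. Use it to identify $X$ with a subspace of
$\R^{\cT}$.

Let $J\subseteq\cT$ be countable and let $y\in(\R\setminus\{0\})^J$.
Infinitely many points $x$ carry the request
$(\theta(\nu),\nu)\mapsto y(\nu)$, $\nu\in J$, and each of them
satisfies $\pi_J(x)=y$ by part~(ii). Hence
\begin{equation}\label{eq:orthants}
 (\R\setminus\{0\})^J\subseteq\pi_J(Y)
 \qquad\text{for every cofinite }Y\subseteq X.
\end{equation}
In particular, every cofinite subset of $X$ is dense in $\R^{\cT}$.

\medskip\noindent\textbf{Step 2. Complements of infinite sets.}

Let $E\subseteq X$ be infinite and let $p,q\in X\setminus E$ be
distinct. There is $\tau\in\cT$ with $E_\tau\subseteq E$, $p_\tau=p$,
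and $q_\tau=q$. The continuous function $f_\tau$ has no zero on
$X\setminus E$ and has opposite signs at $p$ and $q$. Thus
$X\setminus E$ is totally separated.

\medskip\noindent\textbf{Step 3. Reduction to finitely many signs.}

Suppose that a cofinite set $Y\subseteq X$ is disconnected, and take
$J,U_0,U_1$ from Lemma~\ref{lem:faces}. For $s\in\{-1,1\}^J$ consider
the orthant
\[
 O_s=\{y\in\R^J:s(\nu)y(\nu)>0\text{ for all }\nu\in J\}.
\]
It is connected, and it lies in $U_0\cup U_1$ by~\eqref{eq:orthants}.
Hence $O_s\subseteq U_{\chi(s)}$ for a unique $\chi(s)\in\{0,1\}$. The
union of the orthants is dense in $\R^J$, so $\chi$ is not constant.
Since $s\in O_s$, we have $\chi^{-1}(k)=U_k\cap\{-1,1\}^J$, so $\chi$ is
continuous.

By compactness, $\chi(s)$ is determined by the restriction of $s$ to
some finite set $J_0\subseteq J$. Take $J_0$ minimal. It is nonempty
because $\chi$ is not constant.

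\medskip\noindent\textbf{Step 4. A common boundary point.}

Let $\tau\in J_0$ have least rank. By the minimality of $J_0$, there are
patterns $s_0,s_1$ with domain $J_0$ that differ only at $\tau$ and
determine the values $0$ and $1$ of $\chi$, respectively.
Lemma~\ref{lem:matrix}(iii) gives $x\in E_\tau\cap Y$ with
$f_\nu(x)\in\{0,s_0(\nu)\}$ for $\nu\in J_0$. Since $f_\tau(x)=0$, we
have
\[
 s_k(\nu)f_\nu(x)\geq0\qquad(\nu\in J_0,\ k=0,1).
\]
Extend $s_0$ and $s_1$ to $J$ so that these inequalities hold for all
$\nu\in J$. Then
\[
 \pi_J(x)\in\cl O_{s_0}\cap\cl O_{s_1}\subseteq\cl U_0\cap\cl U_1.
\]
The last set misses $U_0\cup U_1$, whereas $\pi_J(x)\in\pi_J(Y)$. This
contradiction shows that every cofinite subset of $X$ is connected.
Together with Step~2, this proves the theorem.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{thm:tychonoff} holds in the random real
model, where Martin's Axiom fails even for countable partial orders.
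This is a standard observation. Force over a model of CH with the
measure algebra of $2^{\omega_2\times\omega_2}$. A countably infinite
set of row indices belongs to the extension generated by countably many
entries, and the columns beyond those entries are random over that
extension. Hence the rows form an HFD of cardinality $\aleph_2=\cc$.
\end{remark}

A countable space has no room for the witness columns. We therefore keep
only the signs of the coordinates.

\begin{theorem}[Countable example]\label{thm:countable}
If there is a countable HFD, then there is a countable Urysohn
cofinitely connected space in which the complement of every infinite set
is totally separated.
\end{theorem}

\begin{proof}
Let $X$ be countable, and apply Lemma~\ref{lem:matrix} with all requests
empty.

\medskip\noindent\textbf{Step 1. The topology.}

For a pattern $s$ put
\[
 [s]=\{x\in X:f_\nu(x)=s(\nu)\text{ for all }\nu\in\dom s\}.
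\]
These sets are infinite by part~(iv) of the lemma, and they form a base
for a topology on $X$. The sets $\{f_\tau=-1\}$ and $\{f_\tau=1\}$ are
open and partition $X\setminus E_\tau$. As in Step~2 of the preceding
proof, complements of infinite sets are totally separated.

Given distinct $p,q\in X$, choose triples $\tau=(E,p,q)$ and
$\nu=(E',p,q)$ with $E\cap E'=\varnothing$. The sets
$\{f_\tau\leq0,\ f_\nu\leq0\}$ and $\{f_\tau\geq0,\ f_\nu\geq0\}$ are
disjoint closed neighbourhoods of $p$ and $q$. Thus $X$ is Urysohn.

\medskip\noindent\textbf{Step 2. Pivotal rows.}

Suppose that a cofinite set $Y$ is partitioned into nonempty relatively
open sets $P_0,P_1$. Call $s$ a \emph{$k$-pattern} if
$[s]\cap Y\subseteq P_k$. Every point of $P_k$ lies in $[s]$ for some
$k$-pattern $s$. Since every basic set meets $Y$, each pattern extends
to a $0$-pattern or a $1$-pattern. For the same reason, a $0$-pattern
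and a $1$-pattern must disagree somewhere on their common domain. Call
$\tau\in\cT$ \emph{pivotal} if some $0$-pattern and some $1$-pattern
disagree at $\tau$ and nowhere else on their common domain.

Pivotal rows exist. Choose a $0$-pattern $s_0$ and a $1$-pattern $s_1$
whose set $\Delta$ of disagreements has least size, and let
$\tau\in\Delta$. Define $s$ on $\dom s_0\cup\dom s_1$ to agree with
$s_1$ on $\dom s_1\setminus\{\tau\}$ and with $s_0$ elsewhere. Extend
$s$ to a $k$-pattern $s'$. Then $s'$ disagrees with $s_0$ exactly on
$\Delta\setminus\{\tau\}$, so $k=0$ by minimality. As $s'$ disagrees
with $s_1$ only at $\tau$, the row $\tau$ is pivotal.

\medskip\noindent\textbf{Step 3. Removing the other rows.}

Let $s$ be a $k$-pattern, let $\nu\in\dom s$ be nonpivotal, and let
$s^-$ be the restriction of $s$ to $\dom s\setminus\{\nu\}$. We claim
that $s^-$ is a $k$-pattern. Otherwise some $y\in[s^-]\cap P_{1-k}$ lies
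in $[s']$ for a $(1-k)$-pattern $s'$. The patterns $s^-$ and $s'$ agree
on their common domain, since $y$ satisfies both. But $s$ and $s'$ must
disagree somewhere. They therefore disagree exactly at $\nu$, contrary
to the choice of $\nu$.

\medskip\noindent\textbf{Step 4. A common boundary point.}

Choose a pivotal $\tau$ of least rank, witnessed by a $0$-pattern $s_0$
and a $1$-pattern $s_1$. By Step~3 we may assume that all members of
$J=\dom s_0\cup\dom s_1$ are pivotal. Then $\tau$ has least rank in $J$.
Apply Lemma~\ref{lem:matrix}(iii) to a pattern on $J$ that agrees with
both $s_0$ and $s_1$ away from $\tau$. We obtain $x\in E_\tau\cap Y$
such that
\[
 f_\nu(x)\in\{0,s_k(\nu)\}\qquad(\nu\in\dom s_k,\ k=0,1).
\]
Let $[s]$ be a basic neighbourhood of $x$. For
$\nu\in\dom s\cap\dom s_k$ we have $s(\nu)=f_\nu(x)\neq0$, and hence
$s(\nu)=s_k(\nu)$. Thus $s\cup s_k$ is a pattern, and
\[
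 \varnothing\neq[s\cup s_k]\cap Y\subseteq[s]\cap P_k.
\]
So $x\in Y$ lies in the closures of both $P_0$ and $P_1$, a
contradiction. Hence every cofinite subset of $X$ is connected.
\end{proof}

A countable HFD is available under a weak hypothesis. The proof combines
domination and splitting by means of interval partitions, a standard
technique; compare~\cite{Blass,KW}.

\begin{proposition}\label{prop:dr}
If $\fd\leq\fr$, there is a countable HFD. Consequently, there is a
countable Urysohn cofinitely connected space.
\end{proposition}

\begin{proof}
Fix a dominating family $\{g_\alpha:\alpha<\fd\}$ with $g_\alpha(n)>n$
for all $n$. An \emph{$\alpha$-interval} is a set $[n,g_\alpha(n))$. A
subset of $\omega$ is \emph{$\alpha$-large} if it contains infinitely
many $\alpha$-intervals. We choose partitions
$\omega=S_\eta^0\cup S_\eta^1$, $\eta<\fd$, such that
\begin{equation}\label{eq:large}
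 \bigcap_{\eta\in\dom s}S_\eta^{s(\eta)}\text{ is $\alpha$-large}
\end{equation}
whenever $\alpha<\fd$ and $s$ maps a finite subset of
$\fd\setminus\alpha$ into $2$. The empty intersection is $\omega$.

At stage $\eta$, consider all pairs $(\alpha,A)$ where $\alpha\leq\eta$
and $A$ is such an intersection with $\dom s\subseteq[\alpha,\eta)$.
There are fewer than $\fd$ pairs. For each pair let $g(n)$ be the least
$m$ such that $A\cap[n,m)$ contains an $\alpha$-interval. The function
$g$ is nondecreasing. Choose a strictly increasing $\varphi$ with
$\varphi(n)>n$ that exceeds each of the functions $g\circ g$ infinitely
often. Put $i_0=0$, $i_{k+1}=\varphi(i_k)$, and $I_k=[i_k,i_{k+1})$.

Suppose that $n\in I_k$ and $\varphi(n)>g(g(n))$. Either
$g(n)\leq i_{k+1}$, or
\[
 g(i_{k+1})\leq g(g(n))<\varphi(n)<i_{k+2}.
\]
Accordingly, $A\cap I_k$ or $A\cap I_{k+1}$ contains an
$\alpha$-interval. Thus for each pair the set
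\[
 \{k:A\cap I_k\text{ contains an $\alpha$-interval}\}
\]
is infinite. There are fewer than $\fr$ such sets, so one set $L$ splits
them all. Put $S_\eta^1=\bigcup_{k\in L}I_k$ and
$S_\eta^0=\omega\setminus S_\eta^1$. This preserves~\eqref{eq:large}.

Let $E\subseteq\omega$ be infinite, and let $g_\alpha$ eventually
dominate $n\mapsto\min(E\setminus n)+1$. Then $E$ meets every
$\alpha$-large set. Put $\kappa=\operatorname{cf}\fd$, take an
increasing sequence $(\eta_\xi)_{\xi<\kappa}$ cofinal in $\fd$, and
define $e:\omega\to2^\kappa$ by $n\in S_{\eta_\xi}^{e(n)(\xi)}$.
By~\eqref{eq:large}, $e$ maps infinite sets to finally dense sets. Apply
Lemma~\ref{lem:image} and Theorem~\ref{thm:countable}.
\end{proof}

\section{Finally dense sets from cofinitely connected spaces}
\label{sec:converse}

We return to the separations of Section~\ref{sec:obstruction}. When they
are taken along a decreasing sequence generating the ultrafilter, they
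can be used as the coordinates of an HFD.

\begin{theorem}\label{thm:converse}
Suppose that there is a simple $P_\kappa$-point. If $X$ is a cofinitely
connected space, then $2^\kappa$ contains an HFD of cardinality $|X|$.
\end{theorem}

\begin{proof}
Fix a countably infinite $N\subseteq X$ with empty interior and a simple
$P_\kappa$-point on $N$, with generating sequence
$(B_\xi)_{\xi<\kappa}$. For each infinite $E\subseteq X$, take $B(E)$
from Proposition~\ref{prop:ppoint} and choose $\beta(E)<\kappa$ with
$B_{\beta(E)}\subseteq^*B(E)$.

\medskip\noindent\textbf{Step 1. An independent sequence of separations.}

We choose a strictly increasing sequence $(\xi_\alpha)_{\alpha<\kappa}$
in $\kappa$ and partitions
\[
 X\setminus B_{\xi_\alpha}=V_\alpha^0\cup V_\alpha^1
\]
into nonempty relatively clopen sets. We require that
\[
 V_s=\bigcap_{\alpha\in\dom s}V_\alpha^{s(\alpha)}
\]
be infinite for every function $s$ from a finite subset of $\kappa$ into
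$2$, where $V_\varnothing=X$.

At stage $\alpha$, fewer than $\kappa$ sets $V_s$ have been defined, and
all are infinite. By regularity we can choose $\xi_\alpha$ above the
earlier terms and above $\beta(V_s)$ for each of these sets. The
subspace $X\setminus B_{\xi_\alpha}$ is infinite and not cofinite, so it
has a partition of the required form. By Proposition~\ref{prop:ppoint},
both of its parts meet each earlier $V_s$ in an infinite set.

\medskip\noindent\textbf{Step 2. Final density.}

Define $e:X\to2^\kappa$ by letting $e(x)(\alpha)=1$ exactly when
$x\in V_\alpha^1$. Let $E\subseteq X$ be infinite, and let $s$ map a
nonempty finite subset of $\kappa\setminus\beta(E)$ into $2$. Since
$\xi_\alpha\geq\alpha$ for all $\alpha$,
\[
 B=\bigcup_{\alpha\in\dom s}B_{\xi_\alpha}\subseteq^*B(E).
\]
The set $V_s$ is a clopen subset of $X\setminus B$, and it is nonempty
by Step~1. By Proposition~\ref{prop:ppoint} it contains a point
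$x\in E$, and $e(x)$ extends $s$. Thus $e(E)$ is dense beyond
$\beta(E)$. Lemma~\ref{lem:image} finishes the proof.
\end{proof}

The next two corollaries give our answers to Problem~\ref{prob:exact}.

\begin{corollary}\label{cor:simple}
Suppose that there is a simple $P_\kappa$-point.
\begin{enumerate}
\item A cofinitely connected space exists if and only if $2^\kappa$
contains a countable HFD.
\item A completely regular cofinitely connected space exists if and only
if $2^\kappa$ contains an HFD of cardinality $\cc$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are sufficient by Theorems~\ref{thm:countable}
and~\ref{thm:tychonoff}. For necessity, apply
Theorem~\ref{thm:converse} and pass to a subset of the resulting HFD. In
(ii) we use that a nondegenerate connected completely regular $T_1$
space maps continuously onto $[0,1]$, and so has at least $\cc$ points.
\end{proof}

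\begin{corollary}\label{cor:aleph2}
If $\cc\leq\aleph_2$, the following are equivalent:
\begin{enumerate}
\item there is a cofinitely connected space;
\item there is a countable Urysohn cofinitely connected space;
\item there is a countable HFD.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:countable}, it remains to derive (iii) from (i). If
$\fd\leq\fr$, use Proposition~\ref{prop:dr}. Otherwise
$\fr=\aleph_1<\fd$. Then Corollary~\ref{cor:ppoint} gives a simple
$P_{\omega_1}$-point, and Corollary~\ref{cor:simple} applies.
\end{proof}

Our last example shows that ``infinite complement'' cannot be replaced
by ``uncountable complement'' in Theorem~\ref{thm:obstruction}, even for
completely regular spaces.

\begin{example}\label{ex:cocountable}
Assume $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$. This holds in the
Blass--Shelah model when the ground model satisfies GCH. Put
$X=\kappa=\omega_2$, and list the subsets of $X$ of cardinality
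$\aleph_1$ as $(A_\alpha)_{\alpha<\omega_2}$.

Choose maps $h_\xi:X\to\omega$ recursively so that $A_\alpha\cap\gen t$
is uncountable whenever $\dom t\subseteq\omega_2\setminus\alpha$. At
stage $\xi$ there are at most $\aleph_1$ sets $A_\alpha\cap\gen t$ with
$\alpha\leq\xi$ and $\dom t\subseteq[\alpha,\xi)$. They have pairwise
disjoint uncountable subsets, and we let $h_\xi$ take every value
uncountably often on each of these subsets.

Now let $\cT$ consist of all triples $(A_\alpha,p,q)$ with distinct
$p,q\notin A_\alpha$, and put $\alpha(A_\alpha)=\alpha$. We still have
$|\cT|=\cc$. Ranks satisfying~\eqref{eq:rank} still exist, because at
most $\aleph_1$ ordinals below $\omega_2$ must be exceeded. The proofs
of Lemma~\ref{lem:matrix}(i)--(iii) and Theorem~\ref{thm:tychonoff}
therefore apply, with Step~2 restricted to uncountable sets $E$. They
give a connected dense subspace of $\R^{\cc}$ in which every
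nondegenerate connected subset has countable complement.
\end{example}

\end{document}
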